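\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Consensus is dense under bounded confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded confidence is a standard explanation of lasting disagreement. We prove that in the Hegselmann--Krause model every distribution of opinions on the line can be approximated by distributions that reach consensus, however small the confidence bound. Only initial opinions are changed, and all agents follow the same rule. If agents have any inertia, an open and dense set of distributions on any given interval reaches consensus. Without inertia, an open and dense set contracts to a range shorter than twice the confidence bound, and an arbitrarily small mass placed outside the interval makes consensus attainable. It follows that no polarized steady state is stable, which refutes a conjecture of Blondel, Hendrickx and Tsitsiklis. In contrast, when links are chosen strategically as in Bolletta and Pin (2024), well separated camps are stable, uniformly in the size of the population.
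\end{abstract}

\section{Introduction}

Some divisions of opinion last and others heal, and one would like to tell them apart in advance. Bolletta and Pin (2024) study this question in a model where agents choose whom to listen to. For uniformly distributed opinions they relate the outcome to the diameter of the initial network. They also argue from simulations that strategic linking separates a society more readily than the mechanical rule of Hegselmann and Krause (2002), henceforth HK, under which each agent averages all opinions within a fixed distance of her own.

The accepted picture of the mechanical rule also comes largely from simulations. A population spread over many confidence bounds breaks into camps. A few moderates may reunite two nearby camps, but distant camps are expected to stay apart. Blondel, Hendrickx and Tsitsiklis (2009) identified the distance beyond which one additional agent is powerless. They conjectured that it protects the camps against all small perturbations.

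We show that no distance does so, and that the fragility is not confined to steady states. \emph{Arbitrarily close to every distribution of opinions there is one that leads to consensus} (Proposition \ref{p:main}). Thus, in a large HK society, no survey with a positive margin of error can certify that disagreement will persist.

The mechanism is the following. An agent located one confidence bound away from a tight camp hears only part of it. If that part has the right size, it offsets the attraction of the next camp, and she stays in place while drawing the two together. A minority of mass $s$ that keeps this balance for about $1/s$ periods moves the camps by a distance that does not vanish with $s$. The balance is very unstable, and averaging tends to erase the small differences within a camp on which it relies. Our main task is to show that it can be arranged, for as long as needed, through initial opinions alone.

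An agent who optimizes her links does not listen to only part of a large, tight camp. We prove that in the model of Bolletta and Pin sufficiently distant camps survive every small perturbation (Proposition \ref{p:strategic}). The two models therefore differ qualitatively at every level of flexibility $f\in(0,1)$.

Our results on the HK model are topological. They do not say that consensus is likely under random sampling, and they do not decide the fate of exactly equally spaced opinions.

Section \ref{s:lit} reviews earlier work and Section \ref{s:model} defines the two models. Section \ref{s:results} states the results, and Section \ref{s:finite} applies them to finite populations. Section \ref{s:concl} concludes. Proofs are in Appendix \ref{s:proofs}.

\section{Related literature}\label{s:lit}

\subsection{Consensus and stability under bounded confidence}

Normalize the confidence bound to $1$. Blondel, Hendrickx and Tsitsiklis (2009) show that two camps of masses $m\le m'$ resist one added agent of vanishing weight if their distance exceeds $1+m/m'$. At a smaller distance, an agent placed at their joint mean merges them. For a continuum of agents they prove that this condition is necessary for stability, and conjecture that it is sufficient. We borrow their merging agent for the last step of each of our constructions.

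Hegselmann conjectured that for every $L$ some number of equally spaced opinions on $[0,L]$ leads to consensus; see Lorenz (2006). Wedin (2021) proves consensus for large populations when $L\le5.2$ or $L$ is near $6$, with computer assistance. Simulations indicate fragmentation for large $L$. Wedin and Hegarty (2015a) construct a positive density that never reaches consensus. Their proof shows that opinions at distance one from a tight camp are spread apart very fast. We use this expansion as a means of control.

Agents who hear only part of a heavy camp also drive the quadratic lower bound on freezing time of Wedin and Hegarty (2015b). Recent work gives a cubic lower bound (arXiv:2612.23998) and shows that the dynamics need not converge when confidence bounds differ (Etesami and Touri, 2026). We know of no earlier result that obtains consensus near an arbitrary distribution, or near the uniform distribution on a long interval.

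\subsection{Interventions and endogenous networks}

The HK dynamics can be steered by agents who choose their opinions freely in every period (Kurz, 2015), and persistent noise produces approximate consensus (Su, Chen and Hong, 2017). In our construction nobody intervenes after time zero. Bolletta and Pin (2024) give a condition under which an empty gap between two groups persists. Proposition \ref{p:strategic} allows the gap to contain a small positive fraction of the population, arranged in any way.

\section{The model}\label{s:model}

\subsection{Mechanical links}

A society is a compactly supported probability distribution $\mu$ of opinions on $\R$. Two agents \emph{hear} each other if their opinions differ by at most $1$. Let $M_\mu(x)$ be the mean of $\mu$ on $[x-1,x+1]$, defined when this interval has positive mass. Given a flexibility $f\in(0,1]$, opinion $x$ is updated to
\[
H_\mu(x)=(1-f)x+fM_\mu(x).
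\]
The next distribution $\Phi\mu$ is the image of $\mu$ under $H_\mu$. The original HK model has $f=1$, and $f<1$ adds inertia.

A distribution is \emph{finite} if it consists of finitely many atoms. A population of $n$ agents is the case of masses $1/n$. We write $\spn(\mu)$ for the length of the smallest interval containing the support. We say that $\mu$ \emph{reaches consensus} if $\spn(\Phi^T\mu)<1$ for some $T$. From then on everybody hears everybody, so all opinions coincide one period later if $f=1$, and converge geometrically to one value if $f<1$.

For a compact interval $I$, let $\cP(I)$ be the space of distributions on $I$ with the weak topology. A \emph{steady state} is a finite distribution whose atoms, called \emph{camps}, are more than $1$ apart.

\subsection{Strategic links}

In the model of Bolletta and Pin there are $n$ agents, $f\in(0,1)$, and a link is worth $V>0$. Agent $i$ chooses a set $S_i$ of other agents to maximize
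\begin{equation}\label{e:payoff}
\max_y\sum_{j\in S_i}\bigl[V-f(y-x_j)^2-(1-f)(y-x_i)^2\bigr].
\end{equation}
Her new opinion is $x_i'=(1-f)x_i+f|S_i|^{-1}\sum_{j\in S_i}x_j^*$, or $x_i$ if $S_i$ is empty. Here $x^*=x'$ gives their within-period equilibrium, and $x^*=x$ gives their hearing-matrix update. We cover both, with any tie-breaking rule. We choose units so that $V=f$. No agent then links beyond the distance $\xi=(1-f)^{-1/2}$.

\section{Results}\label{s:results}

Links are mechanical until Section \ref{s:strat}.

\subsection{From single distributions to open sets}

Although $\Phi$ is discontinuous, it is enough to work with finite distributions.

\begin{lemma}\label{l:open}
Let $\mu\in\cP(I)$ be finite, with an atom at distance less than $1$ from each end of $I$. Suppose that $\spn(\Phi^t\mu)<k$ for some $t$. Then every neighborhood of $\mu$ in $\cP(I)$ contains a nonempty open set on which $\spn(\Phi^T\nu)<k$, for some common $T$.
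\end{lemma}

\subsection{Drawing camps together}

\begin{lemma}\label{l:inertia}
If $f<1$, every nonempty open subset of $\cP(I)$ contains a finite distribution that reaches consensus.
\end{lemma}

With inertia, distinct opinions never coincide. This lets us add balancing agents one at a time, each placed by the intermediate value theorem.

Without inertia, agents who hear the same people merge at once, and it becomes impossible to hear only some of them. Further agents must keep the camps from collapsing, and these agents must be balanced too. We find all their initial opinions together, as a fixed point. Call a finite distribution \emph{nonresonant} if its masses are rational and its atoms lie in $\lambda\Q$ for some irrational $\lambda$.

\begin{lemma}\label{l:key}
Let $f=1$, and let $\mu$ be nonresonant and supported in the interior of $I$. Suppose that its limit has span $D>1$, and that at no time does an atom hear the whole population. Then every neighborhood of $\mu$ in $\cP(I)$ contains a finite distribution whose span eventually falls below $\lfloor D\rfloor$.
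\end{lemma}

\subsection{Long-run consensus}

The following is our main result.

\begin{proposition}[Consensus is dense]\label{p:main}
Let $f\in(0,1]$.
\begin{enumerate}[(i)]
\item Let $I$ be any compact interval. Every nonempty open subset of $\cP(I)$ contains a nonempty open set on which, at some common time, the span is less than $1$ if $f<1$, and less than $2$ if $f=1$.
\item Every nonempty weakly open set of distributions on $\R$ contains, for some compact interval $J$, a nonempty open subset of $\cP(J)$ whose members all reach consensus by a common time.
\end{enumerate}
\end{proposition}

By (i), persistent disagreement is nowhere dense in $\cP(I)$ when $f<1$. When $f=1$, the same holds for the survival of three or more camps. Since the sets obtained are open, they contain smooth positive densities, and populations of $n$ equal agents for every large $n$.

The exception for $f=1$ in (i) cannot be removed.

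\begin{example}
Let $f=1$ and $I=[0,1.8]$. Take any distribution in $\cP(I)$ close to the one with masses $\frac{17}{19},\frac1{19},\frac1{19}$ at $0$, $0.9$, $1.8$. The middle group hears everybody, so at time $1$ it is a single atom, near $0.142$. The other two groups are near $0.05$ and $1.35$. Agents who hear this atom are below $0.75$ at time $2$. They then hear a mass of about $\frac{18}{19}$ near $0.055$, so they are below $0.13$ at time $3$. All other agents are near $1.35$ at times $2$ and $3$. The network has disconnected for good.
\end{example}

\begin{corollary}[No polarized steady state is stable]\label{c:unstable}
Let $f\in(0,1]$, and let $\mu$ be a steady state with at least two camps. Let $I$ be the convex hull of its support and $D$ its span. Every neighborhood of $\mu$ in $\cP(I)$ contains a distribution whose span eventually falls below $\lceil D\rceil-1$.
\end{corollary}

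Since $\lceil D\rceil-1<D$, an arbitrarily small perturbation moves a whole camp by a fixed amount. Weak convergence of distributions is convergence in measure of the sorted opinion functions, which is the notion used by Blondel, Hendrickx and Tsitsiklis. So their condition is not sufficient for stability, and neither is any other condition on distances and masses. Their convention of open confidence intervals makes no difference, because the examples can be chosen with no two agents ever exactly $1$ apart.

\subsection{Persistent disagreement with strategic links}\label{s:strat}

\begin{proposition}[Strategic polarization is stable]\label{p:strategic}
Let links be strategic and opinions lie in $[0,L]$. Let $z_1<\dots<z_K$ be more than $1+\xi$ apart, and let $m_1,\dots,m_K>0$ sum to one. For every $\rho>0$ there is $\varepsilon>0$ with the following property. If $n\ge1/\varepsilon$ and, for each $k$, at least $(m_k-\varepsilon)n$ agents start within $\varepsilon$ of $z_k$, then these agents stay within $\rho$ of $z_k$ forever.
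\end{proposition}

An outsider who is close enough to affect a camp finds it profitable to link to all of it, and is soon absorbed. Her total influence over all periods is therefore proportional to her mass. Under the mechanical rule no such bound holds.

\section{Finite populations and the uniform distribution}\label{s:finite}

We return to mechanical links. Compactness makes Proposition \ref{p:main} uniform over initial profiles.

\begin{corollary}\label{c:finite}
For all $f\in(0,1]$, $L>0$ and $\varepsilon>0$ there are $n_0$ and $T$ such that the following holds for $n\ge n_0$.
\begin{enumerate}[(i)]
\item Every profile of $n$ opinions in $[0,L]$ can be changed into one that reaches consensus by time $T$, moving at most $\varepsilon n$ agents by more than $\varepsilon$.
\item The profile of $n$ equally spaced opinions on $[0,L]$ can be changed within $[0,L]$, moving no agent by more than $\varepsilon$, so that the span at time $T$ is less than $1$ if $f<1$, and less than $2$ if $f=1$.
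\end{enumerate}
\end{corollary}

Hegselmann's conjecture is thus true up to an arbitrarily small change of the initial profile, in the sense of (i). In (ii), for small $\varepsilon$, the initial network is connected and its diameter is at least $L-2\varepsilon$. Under the mechanical rule with inertia, therefore, no value of the initial diameter guarantees disagreement, even for almost exactly uniform opinions.

\section{Conclusion}\label{s:concl}

Under bounded confidence, every distribution of opinions lies arbitrarily close to one that ends in agreement. Optimal choice of links removes this fragility for well separated camps. The perturbations we construct are finely tuned and act slowly, and we have not tried to bound $n_0$ or $T$. It remains open whether consensus is dense when opinions have several dimensions. For $f=1$ it also remains open whether the uniform distribution on a long interval can be brought to full consensus without placing anyone outside the interval.

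\appendix
\section{Proofs}\label{s:proofs}

Multiplying all masses by a constant does not affect the dynamics, so we add mass freely and normalize afterwards. A \emph{tie} is a pair of atoms exactly $1$ apart. We use four standard facts.

\begin{enumerate}[(F1)]
\item $M_\mu$ is nondecreasing. Hence the order of opinions is preserved. The least opinion never falls and the greatest never rises. The two sides of an empty gap longer than $1$ evolve independently. An atom moves by less than $f$ per period.
\item Every finite distribution converges to a steady state, in finite time if $f=1$. This follows from (F1) and a theorem of Lorenz (2005): under stochastic matrices with positive diagonals, symmetric zero patterns and positive entries bounded below, all opinions converge, and agents who interact infinitely often have the same limit.
\item Let $\mu_n\to\mu$ and $x_n\to x$. If $M_\mu(x)$ is defined and $\mu$ has no atom at $x\pm1$, then $H_{\mu_n}(x_n)\to H_\mu(x)$. Hence $\Phi$ is continuous at every distribution without ties.
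\item A slight contraction of a finite distribution towards the center of $I$ leaves unchanged who hears whom, at all times, and removes all ties.
\end{enumerate}

\subsection*{Proof of Lemma \ref{l:open}}

Take massless points $a_0$ and $b_0$ just outside the two ends of $I$, at distance less than $1$ from the extreme atoms, and update them like opinions. Let $\ell_t$ be the least atom and $d_t=\ell_t-a_t\ge0$. If $d_t<1$, then $a_t$ hears $\ell_t$ and nothing below it, so
\[
d_{t+1}\le(1-f)d_t+(\ell_{t+1}-\ell_t).
\]
Thus $d_t<1$ always, and $d_t\to0$. The same holds on the right, so $b_T-a_T<k$ for some $T$.

Contract $\mu$, $a_0$ and $b_0$ slightly, so that $I\subset[a_0,b_0]$ still holds and no two of these points or atoms are exactly $1$ apart up to time $T$. By (F3), $b_T-a_T<k$ also under every nearby $\nu\in\cP(I)$. By (F1), $\Phi^T\nu$ is supported in $[a_T,b_T]$. \qed

\subsection*{Proof of Lemma \ref{l:inertia}}

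Fix the open set $U$. Call a steady state \emph{attainable} if it is the limit of a finite distribution in $U$. Consider one, with camps $z_1<\dots<z_K$ and masses $m_i$, and put $y_i=z_{i+1}-z_i-1>0$. We describe three operations that produce new attainable states. Each is exact up to an error in positions and masses that can be made as small as we wish. We choose these errors to have a negligible sum.

\medskip\noindent\textbf{Step 1: placing one agent.}
By (F4), assume that the initial distribution lies in the interior of $I$ and never has ties. Given a small $\rho>0$, choose $t_0$ at which all atoms are within $\rho/2$ of their limits. Spread each initial atom uniformly over a very short interval, and add an atom $u$ of small mass $s$ at a point $p\in I$. For every $p$, the result is in $U$, and the group that formed camp $i$ is within $\rho$ of $z_i$ at time $t_0$. Let $z_i(t)$ be the mean of this group.

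Since $f<1$, the update map is strictly increasing, so $u$ remains the only atom. By (F3), $x_u(N)-z_i(N)$ is continuous in $p$ for each $N\ge t_0$. By (F1), it is at most $0$ when $p=\min I$, and at least $1+y_i-2\rho$ when $p=\max I$. It therefore takes every value $r$ in between. By (F3) again, we may replace the short intervals by fine grids, changing $r$ arbitrarily little. The distribution is then finite.

\medskip\noindent\textbf{Step 2: inserting a camp.}
If $y_i>1$, take $N=t_0$ and place $u$ at the midpoint of the gap. It becomes a new camp. At most $|I|$ insertions are possible. After them, and a slight contraction, all $y_i$ lie in $(0,1)$.

\medskip\noindent\textbf{Step 3: pulling on a gap.}
Suppose that $y_i\in[y_0,1-y_0]$. There are $c,C>0$, depending only on $f$, $y_0$ and a lower bound for the masses, such that for every small $\sigma>0$ we can move camps $i$ and $i+1$ towards each other, each by an amount in $[c\sigma,C\sigma]$, leaving the others in place.

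To see this, take $s\ll\rho\ll\sigma$, $N=t_0+\lfloor\sigma/s\rfloor$ and $r=y_0/2$. By (F1), this value of $r$ forces $u$ to lie between groups $i$ and $i+1$. The other groups are then isolated from time $t_0$ on. Suppose that $u$ hears mass $h_t$ of group $i$, and is at distance $d_t$ from its mean. That mean advances by
\begin{equation}\label{e:pull}
\frac{f\,s\,h_td_t}{m_i(m_i+s)}.
\end{equation}
The same holds for group $i+1$, with $h_t'$ and $d_t'$. This gives the upper bound. It also shows that the two groups do not hear each other before time $N$. Their widths stay below $3\rho$.

If $u$ ever hears nobody in one of the groups, it is cut off from that group and converges geometrically to the other. In view of its position at time $N$, it hears someone in both groups at all times in $[t_0,N]$ except a bounded number. At those times $d_t,d_t'\in[y_0/2,2]$. Also, $u$ hears at least one group entirely. Summing its displacements gives
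\[
\sum_{t=t_0}^{N-1}\frac{h_t'd_t'-h_td_t}{h_t+h_t'+s}=O(1)+O(\rho\sigma/s).
\]
Hence both $\sum h_t$ and $\sum h_t'$ are at least a constant times $\sigma/s$, and \eqref{e:pull} gives the lower bound. After time $N$, $u$ joins group $i$.

\medskip\noindent\textbf{Step 4: making all gaps short.}
We claim that for any $\eta>0$ we can attain $y_i\le\eta$ for all $i$. Choose $y_0<\eta/2$ with $\max y_i<1-2y_0$, and then a small $\sigma$. Lower a level $\Lambda$ from $\max y_i$ to $\eta/2$ in steps of at most $\sigma$. At each level, pull on gaps with $y_i>\Lambda+2C\sigma$ for as long as there are any.

Such a pull does not increase $\sum_i(y_i-\Lambda)_+$. This sum is at most $2KC\sigma$ when a level ends, and hence at most $K(2C+1)\sigma$ throughout. So all $y_i$ stay below $1-y_0$, and Step 3 keeps applying. Each level ends: otherwise, the left camp of the leftmost gap pulled infinitely often would move to $+\infty$.

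\medskip\noindent\textbf{Step 5: merging two camps.}
Let $\eta$ be small in terms of $f$ and the masses, and let $s\ll\rho\ll y_1\le\eta$. Take $N=t_0$ and place $u$ at the joint mean of groups $1$ and $2$. These groups and $u$ form an isolated set $X$, of span at most $1+2\eta$. We claim that its least opinion eventually advances by at least $3\eta$.

Suppose not. When a member of group $2$ is first heard by the least agent, their distance is at least $1-f-3\eta\ge(1-f)/2$. She then advances the least agent by at least a constant times her mass. So all but $O(\eta)$ of the mass of group $2$ is never heard by the least agent, and stays within $2\eta$ of the initial right end of $X$. The greatest opinion of $X$ thus retreats by at most $2\eta$, and the same argument applies to group $1$.

Consequently the mean of $X$ stays within $O(\eta)$ of its initial value, well away from both ends. By induction, $u$ always hears all of $X$ and stays within $O(\eta)$ of that value. But then $u$ advances the least agent by a fixed amount in every period, which is impossible.

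So the span of $X$ falls below $1$, and $X$ becomes one camp. Its distance to the next camp, if any, is at most $2+2\eta-3\eta+2\rho<2$. We have $K-1$ camps, with all $y_i\in(0,1)$. Repeating Steps 4 and 5 gives consensus. \qed

\subsection*{Proof of Lemma \ref{l:key}}

We prescribe who hears whom at each time, find opinions consistent with the prescription, and check that the true dynamics follows them. Three small parameters are chosen in the order $\omega$, $s$, $\delta$, each sufficiently small given the previous ones.

\medskip\noindent\textbf{Step 1: the skeleton.}
Let $\mu$ be at its limit from time $t_0$ on, and put $t_1=t_0+1$. Call the atoms of $\Phi^t\mu$ the \emph{sites} at time $t$. They lie in $\lambda\Q$.

We add further sites, called \emph{relays}. For $t=0,\dots,t_0$ in turn, while two consecutive sites are more than $2$ apart, insert a relay more than $1$ away from both. It is \emph{born} at time $t$ and stays in place afterwards. By (F1), no other site ever comes within distance $1$ of it. Choose the positions of the relays so that, together with $1$ and $\lambda$, they are linearly independent over $\Q$. Give the $j$th relay mass $\omega^j$.

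Now consecutive sites are always less than $2$ apart, and no two sites are at an integer distance. Sites present at time $0$ count as born then. Any site that is not newly born has one or more \emph{predecessors} in the previous period, all of which hear the same sites.

A \emph{post} is a point $z+1$ or $z-1$ lying between the extreme sites, where $z$ is a site, called its \emph{anchor}. By hypothesis every site has a post. Every post is at distance less than $1$ from some site.

Let $\pi$ be a post or a newly born relay at a time $t+1\le t_1$. We claim that there is a post $p$ at time $t$, the \emph{source} of $\pi$, with the following property:
\begin{quote}
$(*)$ Take the mean of the sites within distance $1$ of $p$, once with and once without its anchor. As $\omega\to0$, the two means have limits strictly on opposite sides of $\pi$.
\end{quote}
Indeed, the limiting mean heard from a point $x$ is a nondecreasing step function between the extreme sites, and it jumps only at posts. Its extreme values are the extreme sites at time $t+1$, and $\pi$ lies between these. Each of its values is in $\lambda\Q$ or is the position of a relay already born, so none equals $\pi$. Hence it jumps over $\pi$ at some post.

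\medskip\noindent\textbf{Step 2: the planned contraction.}
Let the sites at time $t_1$ be $z_1<\dots<z_K$, with masses $m_i$. Put $y_i=z_{i+1}-z_i-1\in(0,1)$ and $n_i=\min(m_i,m_{i+1})$. From time $t_1$ on we use one post in each gap, anchored at the heavier of its two sites, or the left one if the masses are equal.

If the posts of gaps $i$ and $i+1$ are anchored at sites $i$ and $i+2$, they are $y_i+y_{i+1}\ne1$ apart. Call such a pair of gaps \emph{wide} if this distance exceeds $1$. We will keep it above $1$. Wide pairs are disjoint. If there are $W$ of them, then $K-1+W<D$, so
\begin{equation}\label{e:integer}
K-1+W\le\lfloor D\rfloor .
\end{equation}
Let $Y\subset(0,1)^{K-1}$ be a small closed cube around $y$, independent of $\omega$, on which no sum $y_i+y_{i+1}$ equals $1$. Put $\beta=m_2/(m_1+m_2)$. Choose $\eta>0$ with $K\eta<\beta^2(1-\beta)/4$, and such that wide pairs have sum greater than $1+\eta$ throughout $Y$.

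Given initial gaps $\hat y\in Y$, define final gaps $y^*$ as follows. Scale down each wide pair to have sum $1+\eta$, and multiply every other coordinate by $\eta$. Then $\eta\hat y_i\le y_i^*<\hat y_i$ and $\sum y_i^*\le W+K\eta$. We reach $y^*$ along a solution of
\begin{equation}\label{e:ode}
\frac{dz_i}{d\sigma}=\frac{\tau_i-\tau_{i-1}}{m_i^2},\qquad
\tau_i=w_i(\sigma)\,n_i\,(z_{i+1}-z_i-1),\qquad\tau_0=\tau_K=0 .
\end{equation}
Put $B_i=(\hat y_i-y_i^*)/(1-\eta)>0$ and $A_i=\hat y_i-B_i\ge0$. Define $v$ by $v_i-v_{i+1}=B_i\log(1/\eta)$ and $\sum m_i^2v_i=0$. Since $v$ is decreasing, $g_i=\sum_{j\le i}m_j^2v_j$ is positive for $i<K$. For $0\le\sigma<1$ set
\[
w_i(\sigma)=\frac{g_i\,\eta^\sigma}{n_i(A_i+B_i\eta^\sigma)} .
\]
These functions are positive and nonincreasing. The solution of \eqref{e:ode} has $y_i(\sigma)=A_i+B_i\eta^\sigma$, which equals $y_i^*$ at $\sigma=1$.

For $\sigma\ge1$ keep $w_1$ constant and set the other $w_i$ to zero. Then $y_1$ decays exponentially and the span does not grow. Fix an integer $\sigma^*\ge2$ such that $y_1(\sigma^*)\le\eta$ for all $\hat y\in Y$, and set $w_1(\sigma^*)=0$.

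The post of gap $i$ is in use while $w_i>0$. Along the plan, all distances among sites and posts in use are bounded away from $1$, uniformly in $\hat y$, except the distance from a post to its anchor. The same holds in the skeleton, with a margin independent of $\omega$.

\medskip\noindent\textbf{Step 3: the helpers.}
Let $1/s$ be an integer, $N=t_1+\sigma^*/s$ and $\sigma_t=s(t-t_1)$. Put
\[
\delta_t=\delta^{2(N-t)},\qquad\gamma_t=\delta^{2(N-t)+3},\qquad\text{so that}\qquad\delta_{t-2}\ll\gamma_t\ll\delta_{t-1}.
\]
We add finitely many atoms, called \emph{helpers}, some possibly of mass zero. Each is \emph{on duty} from time $0$ to its \emph{last time}, and has a post at each of these times. We specify only its last post. Going backwards, it keeps the post of the same gap down to time $t_1$, and takes successive sources before that. For $t=N-1,\dots,0$ in turn, the helpers with last time $t$ are the following.
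\begin{itemize}
\item \emph{Mediators.} If $t\ge t_1$, there is one at each post $i$ in use, of mass $s\,(w_i(\sigma_t)-w_i(\sigma_{t+1}))$. The only one with last time $N-1$ is called the \emph{bridge}.
\item \emph{Splitters.} For each helper $u$ on duty at time $t+1$, and each predecessor $S$ of its anchor, there is one of mass $\delta_t$ at a post of $S$. If $t\ge t_1$, we use the post in $u$'s gap. We call $u$ its \emph{parent}.
\item \emph{Pieces.} Suppose that a relay is born at time $t+1$ and then anchors $k$ helpers. At its source there are $k+1$ pieces, numbered $0,\dots,k$. They share the mass of the relay as specified below.
\end{itemize}
The number of helpers does not depend on $\delta$ or $\hat y$. We take $\delta$ so small that all splitters together weigh less than $s^2$.

\medskip\noindent\textbf{Step 4: the prescribed dynamics.}
Give each site $S$ an interval $[a_S,b_S]$ of \emph{labels}, whose length is its mass. The atoms of $\mu$ get consecutive intervals, each relay gets its own, and any later site gets the union of the intervals of its predecessors. The opinions in $S$ form a step function $x_t^S(\alpha)$. We define it for all $\alpha\in\R$, treating labels outside $[a_S,b_S]$ as massless.

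A helper $u$ on duty at time $t$, with anchor $S$, has a \emph{cut} $q_{u,t}\in\R$ and an opinion
\begin{equation}\label{e:position}
p_{u,t}=\pm1+(1-\theta_{u,t})\,x_t^S(-\infty)+\theta_{u,t}\,x_t^S(+\infty),\qquad\theta_{u,t}\in[0,1],
\end{equation}
where the sign is that of its post. A helper at $z+1$ and a label $\alpha$ of its anchor hear each other if $\alpha>q_{u,t}$. At $z-1$ they do so if $\alpha<q_{u,t}$. Any other pair hear each other if their sites or posts are within distance $1$ in the skeleton (for $t<t_1$) or in the plan (for $t\ge t_1$).

If $S$ has predecessors, $x_{t+1}^S(\alpha)$ is the mean opinion heard at time $t$ by label $\alpha$ of the predecessor whose interval is nearest to $\alpha$. If $S$ is born at time $t$ at position $z$, then
\begin{equation}\label{e:birth}
x_t^S(\alpha)=z+3\gamma_t\,\#\{u\text{ anchored at }S\text{ at time }t:\ q_{u,t}<\alpha\}.
\end{equation}
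For a relay born at $t\ge1$, piece $j$ has the mass of those labels for which this count is $j$.

At its last time $t$, a splitter takes the cut $q_{u,t+1}$ of its parent $u$. At its last time, a mediator takes the end of $[a_S,b_S]$ at which it hears none of this interval, except that the bridge takes the other end. All remaining cuts are \emph{free} variables in $[a_S,b_S]$. Each free cut has a \emph{target}. This is $z+3\gamma_{t+1}j$ for piece $j$ at its last time $t$, and $p_{u,t+1}$ otherwise.

After their last time, splitters are deleted and pieces are replaced by their relay. A mediator moves to the mean it has heard. Unless it is the bridge, it is then \emph{attached} to the non-anchor site $S'$ of its gap. From then on it hears, and is heard, like the massless labels of $S'$ far out on the side of that gap. If $S'$ anchors the post of its other gap, the mediator heard the same agents as those labels at its last time. In that case it has exactly their opinion from the moment it is attached.

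Let $\zeta$ list $\hat y$, all the $\theta_{u,t}$ and all free cuts. It ranges over a compact box and determines all opinions by forward recursion. The following hold for every $\zeta$.
\begin{enumerate}[(E1)]
\item For $t\le t_1$, all labels and helpers are within $O(\omega)$ of their sites and posts in the skeleton.
\item For $t\ge t_1$, each site, with its attached mediators, has width $O(s)$ and moves by $O(s)$ per period. Here and below, constants may depend on $\omega$.
\item Each $x_t^S$ is nondecreasing. It jumps by at least $3\gamma_t$ at the cut of every helper anchored at $S$ at time $t$.
\end{enumerate}
Property (E1) follows by induction, because the helpers on duty weigh $O(\omega)$ times the lightest site present. For (E2), from time $t_0$ on each label hears its own site and otherwise only mass $O(s)$. By \eqref{e:position}, the largest absolute opinion of a label grows by $O(s)$ per period, so all opinions stay bounded until time $N$.

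Property (E3) holds at birth by \eqref{e:birth}. Otherwise, let $\alpha$ increase. The set it heard at time $t-1$ changes only by gaining or losing helpers. A helper gained lies to the right of the mean heard, and a helper lost lies to its left, by an amount bounded below. For $t>t_1$ this follows from (E2). For $t\le t_1$ it follows from (E1): a helper gained has its post at or beyond $z+1$ for some predecessor $z$, the site $z$ moves by less than $1$, and losses are symmetric. So $x_t^S$ is nondecreasing.

Now let $q$ be the cut of a helper anchored at $S$. Consider its splitter anchored at the predecessor nearest to the labels just below $q$. This splitter is gained or lost exactly at $q$. That remains true if $q$ separates two predecessors, since the next one hears the right post of the former and not its left post. The jump at $q$ is therefore at least a constant times $\delta_{t-1}$, which exceeds $3\gamma_t$.

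\medskip\noindent\textbf{Step 5: a fixed point.}
Define a correspondence from the box to itself, coordinate by coordinate.
\begin{itemize}
\item Replace $\hat y$ by the distances between consecutive site means at time $t_1$, minus one. By (E1) this vector is in $Y$.
\item Replace a free cut $q$ by the projection onto $[a_S,b_S]$ of
\[
q+(\text{its target})-(\text{the mean heard by the helper}).
\]
\item Replace $\theta_{u,t}$ by the set of values for which \eqref{e:position} would give
\begin{equation}\label{e:slot}
x_t^S(q_{u,t}-)+\gamma_t\ \le\ p_{u,t}\mp1\ \le\ x_t^S(q_{u,t}+)-\gamma_t .
\end{equation}
\end{itemize}
By (E3), the last set is a nonempty closed subinterval of $[0,1]$. By induction on $t$, all masses, helper opinions, means heard by helpers and values $x_t^S(\pm\infty)$ are continuous in $\zeta$. At any given $\zeta$, so is $x_t^S(\alpha)$ for all but finitely many $\alpha$. Since $x_t^S$ is monotone, $x_t^S(q-)$ is lower semicontinuous and $x_t^S(q+)$ is upper semicontinuous in $(\zeta,q)$. The correspondence thus has a closed graph. By Kakutani's theorem it has a fixed point, which we fix from now on.

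\medskip\noindent\textbf{Step 6: all targets are met.}
Suppose that the mean heard would be below the target at the cut $a_S$, and above it at $b_S$. Then the fixed cut is interior, so the mean heard equals the target. For $t<t_1$ this applies to every free cut, by $(*)$ and (E1).

For $t\ge t_1$, let $z_i(t)$ be the site means and $y_i(t)=z_{i+1}(t)-z_i(t)-1$. At the fixed point, $y(t_1)=\hat y$. Suppose that $y(t)$ is within $\sqrt s$ of the plan at $\sigma_t$. Consider a free cut in gap $i$, and measure distances from the anchor. A helper who hears mass $h$ of the anchor hears a mean at distance
\[
\frac{n_i\,(1+y_i(t))}{n_i+h}+O(s),
\]
while its target is at distance $1+O(s)$. The fraction exceeds $1$ when $h=0$. It is at most $(1+y_i(t))/2<1$ when $h$ is the whole mass of the anchor. So the target is met, and $h=n_iy_i(t)+O(s)$.

Per unit of its own mass, and up to $O(s)$, such a helper moves the mean of an anchor of mass $m$ by $h/m^2=n_iy_i/m^2$. It moves the mean of the other site by $y_i/n_i=n_iy_i/n_i^2$. The helpers on duty in gap $i$ weigh $sw_i(\sigma_t)+O(s^2)$. Those at their last time weigh $O(s^2)$, except just before $\sigma=1$ and $\sigma=\sigma^*$, when they weigh $O(s)$. Attached mediators contribute $O(s^2)$ per period.

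The site means therefore follow Euler's scheme for \eqref{e:ode} with step $s$. The error per step is $O(s^2)$, apart from two errors $O(s)$. By Gronwall's inequality and induction on $t$, $y(t)$ stays within $O(s)$ of the plan until time $N$, and all targets are met.

\medskip\noindent\textbf{Step 7: the true dynamics.}
Start the HK dynamics from the labels and helpers at time $0$. This distribution is finite. For small $\omega$ it lies in the given neighborhood of $\mu$ in $\cP(I)$. When a relay is born, identify each piece with the corresponding labels in \eqref{e:birth}.

We claim that at each time $t\le N$, every agent who has not been deleted is within $C\delta_{t-2}$ of her prescribed opinion, with $C$ independent of $\delta$. Suppose that this holds at time $t$. The errors are then much smaller than $\gamma_t$. By \eqref{e:slot} and monotonicity, each helper on duty hears exactly the prescribed part of its anchor. This covers mediators attached to the anchor, whose opinions equal $x_t^S(\pm\infty)$. All other undeleted pairs hear each other as prescribed, by (E1), Step 6 and the margins noted in Step 2.

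Averaging over the prescribed sets does not increase the largest error, and Step 6 shows that it takes each helper with a free cut to its target. The deleted splitters are still present in the true dynamics. However, they weigh $O(\delta_{t-1})$, and every undeleted agent hears a whole site. So they add an error $O(\delta_{t-1})$. Since $N$ does not depend on $\delta$, the claim follows.

\medskip\noindent\textbf{Step 8: crossing the integer.}
At time $N$ the population consists of $K$ groups of width $O(s)$, the bridge, and splitters of total mass $O(\delta)$. By (F1), the extreme agents belong to groups $1$ and $K$. So the span is at most $K-1+W+K\eta+O(s)$. The bridge has mass of order $s$ and is within $O(s)$ of the joint mean of groups $1$ and $2$. Since $y_1\le\eta+O(s)$, it hears both groups entirely.

While these two groups do not hear each other, the bridge stays within $O(s)$ of their joint mean. Each group has width $O(\delta)$ after one period, and moves towards the other by between $cs$ and $Cs$ per period. The other groups move by $O(\delta)$ per period and stay out of range. So within $O(1/s)$ periods there is a first time at which members of groups $1$ and $2$ hear each other. Their means then satisfy $1-Cs\le z_2-z_1\le1+O(\delta)$.

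Let $X$ consist of these two groups and the bridge, and let $\bar z=z_1+\beta+O(s)$ be its mean. A member of group $1$ hears her whole group, the bridge, and possibly part of group $2$. She moves into $[z_1+cs,\ \bar z+O(\delta)]$. Likewise group $2$ moves into $[\bar z-O(\delta),\ z_2-cs]$. Now $X$ has span less than $1$ and mean at least $z_1+\beta^2-O(s)$. One period later all of $X$ is within $O(\delta)$ of that mean.

The least opinion has thus advanced by at least $\beta^2/2$ since time $N$. As $K\eta<\beta^2/4$, the span is now less than $K-1+W$, and \eqref{e:integer} completes the proof. \qed

\subsection*{Proof of Proposition \ref{p:main}}

(i) The distributions with positive mass at distance less than $1$ from each end of $I$ form an open dense set. We may assume that the given open set lies in it. For $f<1$, apply Lemmas \ref{l:inertia} and \ref{l:open}.

Let $f=1$. Suppose that $k\ge2$ is an integer, and that the span eventually falls below $k+1$ on a nonempty open set $U$. This is true initially for large $k$. Choose a nonresonant $\mu\in U$ supported in the interior of $I$, and let $D$ be its limiting span. If $D<k$, apply Lemma \ref{l:open}. Otherwise $k<D<k+1$, because $D\in\lambda\Q$. The span then always exceeds $2$, so no atom ever hears everybody, and we apply Lemmas \ref{l:key} and \ref{l:open}. In both cases the span falls below $k$, at a common time, on a nonempty open subset of $U$. Descend to $k=2$.

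(ii) The given open set $O$ meets $\cP(I)$ for some $I$, so for $f<1$ the claim follows from (i). Let $f=1$. By Lemma \ref{l:open}, applied to an interval slightly larger than the support, it suffices to find a finite distribution in $O$ that reaches consensus. By (i), $O$ contains a nonresonant $\mu$ with limiting span less than $2$. Either it reaches consensus, or from some time $t_0$ on it consists of two camps at a distance in $(1,2)$.

In the second case, add an atom at a point of $\lambda\Q$ to the left of the least atom, at a distance in $(1/2,1)$. If it were massless, it would create no ties and would eventually join the left camp, as in the proof of Lemma \ref{l:open}. Give it a small enough rational mass. The distribution is then still nonresonant and in $O$. It still has a gap longer than $1$ at time $t_0$, and it still ends in two camps less than $2$ apart.

Do this $4t_0+5$ times. The initial span now exceeds $2t_0+2$, so the span exceeds $2$ up to time $t_0$. Afterwards there is a gap longer than $1$. Hence no atom ever hears everybody, and Lemma \ref{l:key} applies on a larger interval, with $\lfloor D\rfloor=1$. \qed

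\subsection*{Proof of Corollary \ref{c:unstable}}

For $f<1$ use Proposition \ref{p:main}(i). For $f=1$, approximate $\mu$ by a nonresonant steady state in the interior of $I$, with span in $(\lceil D\rceil-1,D)$, and apply Lemma \ref{l:key}. Ties can be removed by (F4). \qed

\subsection*{Proof of Proposition \ref{p:strategic}}

Call the agents who start near $z_k$ \emph{camp} $k$, and the remaining ones, at most $K\varepsilon n$ in number, \emph{outsiders}. Fix $R\in(1,\xi)$ such that the $z_k$ are more than $R+\xi$ apart. We may take $\rho$ small, and we take $\varepsilon\ll\rho$. We show by induction that each camp stays within $\rho/2$ of its mean, and that the mean stays within $\rho/2$ of $z_k$.

Fix a camp, with mean $c_t$. Its \emph{zone} consists of the agents within $R$ of $c_t$, and its \emph{core} of those within $\rho/2$. An agent $i$ in the zone is too far from the other camps to link to them. By \eqref{e:payoff}, her optimal $y$ maximizes
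\[
\frac1n\sum_{j\ne i}\Bigl(1-(y-x_j)^2-\tfrac{1-f}{f}(y-x_i)^2\Bigr)_+ .
\]
She links to every $j$ whose bracket is positive, and to none whose bracket is negative. Up to $O(\rho+\varepsilon)$, this function is $m_k$ times the single term with $x_j=c_t$. That term is maximal at $y=(1-f)x_i+fc_t$, where it is at least $1-(1-f)R^2>0$. Hence she links to every other member of the camp. If she is in the core, then $y$ is close to $c_t$, so she links only to agents in the zone.

For $i$ in the zone we can therefore write $x_i'=(1-f)x_i+f(c^*+e_i)$, where $c^*$ is the camp's mean of $x^*$ and $e_i=O(\varepsilon)$. Let $\bar e$ be the camp's mean of the $e_i$. Under either update rule,
\begin{equation}\label{e:camp}
x_i'-c_{t+1}=(1-f)(x_i-c_t)+f(e_i-\bar e),\qquad|c_{t+1}-c_t|\le\tfrac{f}{1-f}\,|\bar e| .
\end{equation}
So nobody leaves the zone or the core, and an agent in the zone enters the core within a time bounded in terms of $\rho$. Let $b_t$ be the fraction of agents who are in the zone at time $t+1$ but not in the core at time $t$. They are all outsiders, so $\sum_tb_t\le C_\rho\varepsilon$. Put
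\[
Q_t=\frac1n\sum_{\text{outsiders in the zone}}|x_i-c_t|+\frac\varepsilon n\sum_{\text{camp}}|x_i-c_t| .
\]
An outsider in the core has $|e_i|\le C(Q_t+Q_{t+1})$. For a member of the camp, who does not link to herself, there is a further term $C|x_i^*-c^*|/n$. Since $1/n\le\varepsilon$, the camp's mean of $|e_i|$ is also at most $C(Q_t+Q_{t+1})$. Now \eqref{e:camp} gives
\[
Q_{t+1}\le(1-f)Q_t+C\varepsilon(Q_t+Q_{t+1})+Cb_t .
\]
Summing over the periods covered by the induction yields $\sum_tQ_t\le C_\rho\varepsilon$. By \eqref{e:camp}, $\sum_t|c_{t+1}-c_t|\le C_\rho\varepsilon$ as well. For small $\varepsilon$ this closes the induction. \qed

\subsection*{Proof of Corollary \ref{c:finite}}

(i) Cover the compact set $\cP([0,L])$ by finitely many open balls of radius $\varepsilon/2$ in the Prokhorov metric on distributions on $\R$. Apply Proposition \ref{p:main}(ii) to each. Each resulting open set contains a distribution of $n$ equal agents for all large $n$. Two such distributions at Prokhorov distance less than $\varepsilon$ can be matched so that at most $\varepsilon n$ pairs are more than $\varepsilon$ apart. This follows from Strassen's coupling theorem and Birkhoff's theorem on doubly stochastic matrices.

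(ii) Consider the members of $\cP([0,L])$ whose distribution functions are uniformly within $\varepsilon/(2L)$ of the uniform one. They form a neighborhood of the uniform distribution. For large $n$, every profile of $n$ agents in this neighborhood is, once sorted, within $\varepsilon$ of the equally spaced profile. Apply Proposition \ref{p:main}(i). \qed

\end{document}
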